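\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{in}}
\allowdisplaybreaks[2]

\begin{document}
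\title[Strong joint limits in tissue growth]{Strong convergence of phenotype densities in the joint inviscid, incompressible, and continuous phenotype limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a multispecies Brinkman model of tissue growth in which the viscosity vanishes, the pressure law stiffens, and the number of phenotypes tends to infinity, at unrelated rates. For growth rates that are strictly decreasing in the pressure, Lai and Lu proved that the phenotype densities converge weakly along a subsequence. They left open strong convergence and the case of nonincreasing rates. We prove that, along a subsequence, the densities converge strongly in $L^1$, uniformly in time. This holds in every dimension and requires neither monotonicity of the growth rate nor regularity of the initial data. The pressure and the velocity converge strongly for a class of rates that contains all nonincreasing ones. The main step shows that a Hele--Shaw flow with a bounded growth rate cannot mix the quantities it transports. In particular, segregated populations remain segregated in every weak solution.
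\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}
When several cell types share a tissue, they are carried by one pressure-driven velocity and multiply at different rates. The pressure diffuses, but the composition of the tissue is only transported, so nothing damps its oscillations. A weak limit of the phenotype densities does not distinguish a true mixture from pure populations interleaved at a fine scale. We show that no such fine structure appears in the passage from compressible Brinkman models to the incompressible Darcy model.

The closest work is that of Lai and Lu \cite{LL}, who established the joint inviscid, incompressible, and continuous phenotype limit for the model of D\k{e}biec, Mandal, and Schmidtchen \cite{DMS}. They build on the energy method of David, Jacobs, and Kim \cite{DJK}, who treated the first two limits for a nonincreasing growth rate. In both \cite{DJK} and \cite{LL} the pressure and the velocity converge strongly and the densities weakly. Strong compactness of individual species in stiff-pressure limits is known at fixed positive viscosity \cite{DPSV}, and for Darcy's law in one dimension \cite{BPPS}. For Darcy's law in any dimension, Jacobs \cite{Jacobs} constructed Lagrangian solutions that preserve segregation. In the incompressible case his result requires the initial total density to be an indicator function, additional bounds on the initial pressure, and the condition $\frac12G-q\partial_qG>0$ on the growth rates. It rests on Aronson--B\'enilan estimates for the porous medium equation. We use no such estimates.

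The Hele--Shaw limit of tissue growth models goes back to \cite{PQV}. Structured populations are considered in \cite{David,Wildes}, the inviscid limit at fixed stiffness in \cite{DDMS,ES}, and the geometry of the limiting free boundary in \cite{MPQ,CKM}. The common velocity is essential for our results: when the species have independent drifts, segregated data can give rise to both segregated and overlapping solutions \cite{EP}; see also \cite{CJSY}.

\subsection{Model and simultaneous sequence}
We keep the setting of \cite{LL}. Let $d\ge1$, $T>0$, $Q_T=\R^d\times(0,T)$ and $I=(0,1)$. Let $N_j\to\infty$, $k_j\to\infty$ and $\nu_j\to0$, with $k_j\ge3$ and $\nu_j>0$. The model is
\begin{equation}\label{model}
\begin{gathered}
 \partial_t n_j^i=\diver(n_j^i\nabla W_j)+n_j^iG(p_j,i/N_j),\qquad i=1,\dots,N_j,\\
 \rho_j=\frac1{N_j}\sum_{i=1}^{N_j}n_j^i,\qquad
 p_j=P_j(\rho_j):=\frac{k_j}{k_j-1}\rho_j^{k_j-1},\qquad
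 W_j-\nu_j\Delta W_j=p_j.
\end{gathered}
\end{equation}
For $a\in((i-1)/N_j,i/N_j]$ put $u_j(x,t,a)=n_j^i(x,t)$ and $G_j(q,a)=G(q,i/N_j)$. The total reaction is
\[
 R_j=\int_Iu_jG_j(p_j,a)\dd a=\rho_jA_j,
\]
where the mean growth rate $A_j$ is taken to be zero on $\{\rho_j=0\}$.

\subsection{Hypotheses and main theorems}
\begin{assumption}\label{ass:growth}
The function $G$ is continuous on $[0,\infty)\times[0,1]$, and there is $P\ge1$ such that $G(q,a)\le0$ whenever $q\ge P$.
\end{assumption}

\begin{assumption}\label{ass:data}
The initial densities are nonnegative, $P_j(\rho_j^\ini)\le P$, and $u_j^\ini\to n^\ini$ in $L^1(\R^d\times I)$.
\end{assumption}

Since $P$ may be enlarged, using one constant in both assumptions is no restriction.

\begin{definition}\label{def:solution}
A \emph{bounded weak solution} of \eqref{model} consists of nonnegative functions $n_j^i\in C([0,T];L^1(\R^d))\cap L^\infty(Q_T)$ that take the prescribed initial values and solve \eqref{model} in distributions. Here $W_j=\mathcal K_j*p_j$, where $\mathcal K_j$ is the kernel of $(1-\nu_j\Delta)^{-1}$, an even probability density.
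\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:growth} and \ref{ass:data} hold. Every sequence of bounded weak solutions has a subsequence with the following properties.

\textup{(i)} There are nonnegative functions $n$ and $p\in L^\infty(Q_T)\cap L^2(0,T;H^1(\R^d))$ such that, with $\rho=\int_In\dd a$,
\begin{align}
 u_j&\to n&&\text{strongly in }C([0,T];L^1(\R^d\times I)),\label{conv-u}\\
 \rho_j&\to\rho&&\text{strongly in }C([0,T];L^r(\R^d)),\quad 1\le r<\infty,\label{conv-rho}\\
 W_j&\rightharpoonup p&&\text{weakly in }L^2(0,T;H^1(\R^d)).\notag
\end{align}
The pressures $p_j$ generate a Young measure $\pi_{x,t}$ on $[0,P]$ with mean $p(x,t)$. Setting $\overline G(x,t,a)=\int G(q,a)\dd\pi_{x,t}(q)$, we have $n(0)=n^\ini$ and, in distributions,
\begin{equation}\label{limit-system}
\begin{cases}
 \partial_tn=\diver(n\nabla p)+n\overline G,\\
 \partial_t\rho=\Delta p+\int_In\overline G\dd a,\\
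 \diver(p\nabla p)-|\nabla p|^2+p\int_In\overline G\dd a=0,\\
 0\le\rho\le1,\qquad p(1-\rho)=0.
\end{cases}
\end{equation}

\textup{(ii)} Suppose in addition that, for some $\kappa\ge0$,
\begin{equation}\label{mono}
 q\longmapsto\frac{G(q,a)}{1+\kappa q}\quad\text{is nonincreasing on $[0,P]$ for every }a.
\end{equation}
Then $p_j\to p$, $W_j\to p$ and $\nabla W_j\to\nabla p$ strongly in $L^2(Q_T)$, and $\nu_j|\Delta W_j|^2\to0$ in $L^1(Q_T)$. In particular, \eqref{limit-system} holds with $\overline G=G(p,a)$.
\end{theorem}

The main theorem of \cite{LL} assumes $G\in C^1$, $G(0,a)>0$ and $\partial_qG\le-c<0$. Its initial data are sampled from one bounded, compactly supported profile that is Lipschitz in $a$, and it gives weak $L^2$ convergence of $u_j$ and $\rho_j$. Those hypotheses imply ours with $\kappa=0$, and for those data \eqref{conv-u} also holds in $C([0,T];L^2)$; see Remark \ref{rem:L2}. Thus Theorem \ref{thm:main} settles the first two problems raised in \cite{LL}, on nonincreasing rates and on strong convergence of the species.

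Condition \eqref{mono} also admits rates that are not monotone. It holds for large $\kappa$ if $G$ is $C^1$ and $q\partial_qG<G$ on $[0,P]\times[0,1]$. This includes every $C^1$ rate that is concave in $q$ and positive at $q=0$.

The strong convergence comes from a property of the limiting flow, which we state separately.

\begin{definition}\label{def:HS}
A \emph{Hele--Shaw flow} is a triple $(\rho,p,R)$ with $\rho\in L^\infty(0,T;L^1(\R^d))$ and $p\in L^\infty(Q_T)\cap L^2(0,T;H^1(\R^d))$ such that, for some constant $B$,
\begin{equation}\label{HS}
 \partial_t\rho=\Delta p+R,\qquad |R|\le B\rho,\qquad 0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
\end{equation}
A \emph{transported density with source $S$} is a function $m$ such that
\begin{equation}\label{transported}
 \partial_tm=\diver(m\nabla p)+S,\qquad |m|+|S|\le C\rho\quad\text{for some }C.
\end{equation}
\end{definition}

Since $\nabla p=0$ almost everywhere on $\{p=0\}$, we have $\rho\nabla p=\nabla p$. Hence $\rho$ is itself a transported density, with source $R$. Values at a fixed time refer to the weakly continuous representatives.

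\begin{theorem}[Absence of mixing]\label{thm:nomix}
Let $m$ be a transported density with source $S$ in a Hele--Shaw flow. Set $\theta=m/\rho$, with $\theta=0$ where $\rho=0$. Then, for all $0\le s<t\le T$,
\begin{equation}\label{nomix}
 \int_{\R^d}\rho\theta^2(t)\dd x\ge\int_{\R^d}\rho\theta^2(s)\dd x+\int_s^t\!\!\int_{\R^d}(2\theta S-\theta^2R).
\end{equation}
\end{theorem}

\begin{corollary}[Segregation]\label{cor:seg}
Suppose that the density of a Hele--Shaw flow is a sum of nonnegative transported densities $m^1,\dots,m^N$ whose sources satisfy $|S^i|\le Cm^i$. If $m^im^l=0$ for all $i\ne l$ at time $0$, then the same holds at every later time.
\end{corollary}

The corollary applies to every weak solution. It needs no sign condition on the growth rates, although a heuristic discussion in \cite[Section 1.2]{Jacobs} suggests that one would be necessary.

\subsection{Idea of the proof}
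There are three obstacles.
\begin{enumerate}
\item Without monotonicity of $G$, the energy comparison of \cite{DJK,LL} gives no compactness for the velocity.
\item The divergence of the limiting velocity is a measure with a singular part, so the renormalization theorems of \cite{DL,Ambrosio} do not apply.
\item The pressure does not control oscillations of $\rho_j$ in the unsaturated region.
\end{enumerate}

For the first, we work on time intervals of length about $1/k_j$, on which the rescaled pressure equation is no longer stiff. A truncation argument in the spirit of Boccardo and Murat \cite{BM}, with the time regularization of Landes \cite{Landes}, shows that $\nabla W_j$ cannot oscillate in space. This identifies all the fluxes.

The second obstacle is the main one. The singular part $\mu$ of $\Delta p$ consists of the jumps of $t\mapsto\rho(x,t)$ to the value $1$. We bound the defect in the chain rule for $\rho\theta^2$ by a multiple of $\mu$. To do so we average mollifiers over logarithmically many scales, as in \cite{BBJ,BJ}, and use a cancellation of the kind exploited in \cite{Leger}. We then blow up at a typical jump. The time integral of the pressure classically solves an obstacle problem (see \cite{MPQ}), and its blow-ups are convex by Caffarelli's theorem. A negative defect would force the front of a convex unsaturated region to absorb material from behind. A gradient bound for positive harmonic functions excludes this.

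Theorem \ref{thm:nomix} gives strong convergence of the phenotype fractions $u_j/\rho_j$. The variance of $\rho_j$ then obeys a Gronwall inequality at almost every fixed $x$, which removes the third obstacle. For part (ii) we use a test function of Brezis--Oswald type \cite{BO}, followed by Nash's inequality.

\subsection{Future directions}
We do not prove uniqueness for \eqref{limit-system}, so the convergence is along subsequences, as in \cite{LL}. Without \eqref{mono} we exclude oscillations of the pressure in space but not in time, and we do not know whether $\pi_{x,t}$ is always a Dirac mass. We also leave open whether \eqref{nomix} is an equality for every transported density.

\subsection{Structure of the paper}
Section \ref{sec:estimates} collects the estimates for \eqref{model}. Section \ref{sec:weak} proves spatial compactness of the velocity and identifies the weak limits. Section \ref{sec:nomix} proves Theorem \ref{thm:nomix}, using a commutator estimate from Appendix \ref{app}. The densities are treated in Section \ref{sec:densities} and the pressure in Section \ref{sec:pressure}.

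\section{A-priori estimates and a weighted pressure identity}\label{sec:estimates}
Write
\[
 \eps_j=\frac1{k_j-1},\qquad B=\max_{[0,P]\times[0,1]}|G|,\qquad
 \mathcal D_j(t)=\int_{\R^d}\bigl(|\nabla W_j|^2+\nu_j|\Delta W_j|^2\bigr)\dd x.
\]
Constants $C$ are independent of $j$.

For fixed $j$, the field $\nabla W_j$ is bounded, belongs to $L^\infty(0,T;H^1)$, and has bounded divergence $(W_j-p_j)/\nu_j$. By \cite{DL}, $-\nabla W_j$ generates an almost everywhere invertible flow, and bounded weak solutions of linear transport equations along it are given by characteristics. Let $D_j$ denote the derivative along this flow; it obeys the ordinary chain rule. For bounded $f$ and $g$, the relation $D_jf=g$ is equivalent to
\[
 \partial_tf-\diver(f\nabla W_j)+f\Delta W_j=g.
\]
In this notation,
\begin{equation}\label{char}
\begin{gathered}
 D_ju_j=u_j\bigl(\Delta W_j+G_j(p_j,a)\bigr),\qquad D_j\rho_j=\rho_j(\Delta W_j+A_j),\\
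 \eps_jD_jp_j=p_j(\Delta W_j+A_j).
\end{gathered}
\end{equation}
As observed in \cite{DJK}, the relation $p_j-W_j=-\nu_j\Delta W_j$ implies
\begin{equation}\label{sign}
 F(p_j)\Delta W_j\le F(W_j)\Delta W_j\qquad\text{for every nondecreasing }F.
\end{equation}

The following estimates are essentially those of \cite[Section 2]{LL}. We include the proof because our hypotheses are weaker.

\begin{proposition}[A-priori estimates]\label{prop:bounds}
For $0\le s<t\le T$,
\begin{gather}
 0\le p_j,W_j\le P,\qquad \rho_j\le P^{\eps_j},\qquad p_j\le C\rho_j,\qquad |A_j|\le B,\label{sup}\\
 \int_{\R^d}(\rho_j+p_j+W_j)(t)\le C,\qquad
 \lim_{L\to\infty}\sup_{j,t}\int_{|x|>L}\rho_j(t)=0,\label{tight}\\
 \|\rho_j(t)\|_2^2\le e^{2B(t-s)}\|\rho_j(s)\|_2^2,\label{L2}\\
 \int_s^t\mathcal D_j\le C(t-s+\eps_j).\label{diss}
\end{gather}
Moreover, $\|p_j-W_j\|_{L^2(Q_T)}^2\le C\nu_j$, and $p_j(1-\rho_j)\to0$ in $L^1(Q_T)$.
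\end{proposition}

\begin{proof}
Let $\Phi\in C^1$ be convex with $\Phi(0)=0$. Then $\rho_j\Phi'(\rho_j)-\Phi(\rho_j)=F(p_j)$ for a nondecreasing $F$, and
\[
 \int F(p_j)\Delta W_j=-\frac1{2\nu_j}\iint\mathcal K_j(x-y)\bigl[F(p_j(x))-F(p_j(y))\bigr]\bigl[p_j(x)-p_j(y)\bigr]\le0.
\]
By \eqref{char}, $\frac{d}{dt}\int\Phi(\rho_j)\le\int\Phi'(\rho_j)R_j$. For $\Phi(r)=(r-P_j^{-1}(P))_+^2$ the right side is nonpositive. Hence $p_j\le P$, which gives \eqref{sup}. The choices $\Phi(r)=r$ and $\Phi(r)=r^2$ give the mass bound and \eqref{L2}.

The last equation in \eqref{char} can be written as
\begin{equation}\label{p-eq}
 \eps_j\partial_tp_j=\eps_j\diver(p_j\nabla W_j)
 +(1-\eps_j)\bigl[\diver(W_j\nabla W_j)-|\nabla W_j|^2-\nu_j|\Delta W_j|^2\bigr]+p_jA_j.
\end{equation}
Integration over $\R^d\times(s,t)$ proves \eqref{diss}, and with it the bound on $p_j-W_j$.

Testing the equation for $\rho_j$ with a cutoff gives
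\[
 \int_{|x|>L}\rho_j(t)\le e^{BT}\Bigl(\int_{|x|>L/2}\rho_j^\ini+\frac CL\Bigr).
\]
Since $\rho_j^\ini$ converges in $L^1$, this completes \eqref{tight}. Finally, $\rho_j\to1$ uniformly on $\{p_j\ge\delta\}$ for every $\delta>0$. Thus $p_j(1-\rho_j)\to0$ uniformly, and also in $L^1$ by \eqref{sup} and \eqref{tight}.
\end{proof}

We shall use energy identities like those of \cite{DJK}, with an energy that also depends on a comparison function $v$.

\begin{lemma}[Weighted pressure identity]\label{lem:weighted}
Let $F=F(q,v)$ be smooth on $[0,P]^2$ with $F(0,v)=0$, and set $H(q,v)=\int_0^qF(s,v)\,ds/s$. Let $v\in L^2(0,T;H^1)$ satisfy $0\le v\le P$ and $\partial_tv\in L^\infty$. Then, with $F$, $H$ and $H_v$ evaluated at $(p_j,v)$,
\begin{equation}\label{weighted}
 \eps_j(\partial_tH-H_v\partial_tv)-F\,(\Delta W_j+A_j)=\eps_j\mathcal T_j,
\end{equation}
where, for $\zeta\in W^{1,\infty}(\R^d)$,
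\[
 |\langle\mathcal T_j(t),\zeta\rangle|\le C_F\|\zeta\|_{W^{1,\infty}}\bigl(1+\mathcal D_j(t)+\|\nabla v(t)\|_2^2\bigr).
\]
The same holds on any subinterval of $(0,T)$.
\end{lemma}

\begin{proof}
For smooth $v$, the chain rule and \eqref{char} give \eqref{weighted} with
\[
 \mathcal T_j=\diver(H\nabla W_j)-H\Delta W_j-H_v\nabla v\cdot\nabla W_j.
\]
The general case follows by mollifying $v$ at fixed $j$. Since $|H(q,v)|\le Cq$, the first and third terms are bounded by Cauchy--Schwarz. In the second, replacing $H(p_j,v)$ by $H(W_j,v)$ costs at most $C\nu_j|\Delta W_j|^2$, and we then integrate by parts.
\end{proof}

\section{Spatial compactness and identification of the weak limits}\label{sec:weak}
\subsection{Weak products}
A sequence $f_j$ on an open cylinder $\R^d\times J$ is \emph{compact in space} if, for every compact subset $K$,
\[
 \lim_{\xi\to0}\sup_j\|f_j(\cdot+\xi,\cdot)-f_j\|_{L^1(K)}=0.
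\]
By Proposition \ref{prop:bounds}, $W_j$ and $p_j$ are compact in space, and so is $\Phi(p_j)$ for continuous $\Phi$. The next lemma is a version of \cite[Lemma 5.1]{Lions}.

\begin{lemma}[Weak products]\label{lem:product}
Let $f_j\rightharpoonup f$ in $L^2_\loc$ be compact in space, and let $g_j\overset{*}{\rightharpoonup}g$ in $L^\infty$. Suppose that $\partial_tg_j$ is a sum of spatial derivatives, of order at most two, of measures that are locally bounded uniformly in $j$. Then $f_jg_j\rightharpoonup fg$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
For a test function $\varphi$ and an even spatial mollifier $\eta_\delta$,
\[
 \iint\varphi f_jg_j=\iint\varphi f_j\,(g_j*\eta_\delta)+\iint\bigl[\varphi f_j-(\varphi f_j)*\eta_\delta\bigr]g_j.
\]
The last term tends to zero with $\delta$, uniformly in $j$. For fixed $\delta$, the sequence $g_j*\eta_\delta$ is bounded in $L^\infty\cap BV_\loc$, so it converges to $g*\eta_\delta$ in $L^2_\loc$.
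\end{proof}

\subsection{The velocity on short time intervals}
\begin{proposition}[Spatial compactness]\label{prop:velocity}
The sequence $\nabla W_j$ is compact in space.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.} Suppose not. Then, along a subsequence, there are $\xi_j\to0$, a ball $B_L$ and $c>0$ such that $\nabla W_j(\cdot+\xi_j,\cdot)-\nabla W_j$ has norm at least $c$ in $L^1(B_L\times(0,T))$. Cover $[0,T]$ by at most $2T/\eps_j$ subintervals of length $\eps_j$. On one of them, say $[t_j,t_j+\eps_j]$, this norm is at least $c\eps_j/(2T)$.

For the rest of the proof, regard $p_j$, $W_j$ and $A_j$ as functions of $x$ and $\tau=(t-t_j)/\eps_j\in(0,1)$. To obtain a contradiction it suffices to show that a subsequence of $\nabla W_j$ converges in $L^1(B_L\times(0,1))$.

By \eqref{diss}, $\int_0^1\mathcal D_j\dd\tau\le C$. Along a subsequence, $W_j\rightharpoonup\bar p$ in $L^2(0,1;H^1)$ and $p_j-W_j\to0$ in $L^2$. The left side of \eqref{p-eq} is now $\partial_\tau p_j$, so Lemma \ref{lem:product} applies with $f_j=g_j=p_j$. Hence $p_j\to\bar p$ and $W_j\to\bar p$ strongly in $L^2_\loc$.

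\emph{Step 2: the test function.} For $\lambda>0$ set
\[
 v(\tau)=\lambda\int_0^\tau e^{-\lambda(\tau-s)}\bar p(s)\dd s.
\]
Then $0\le v\le P$, $\partial_\tau v=\lambda(\bar p-v)$, and $v\to\bar p$ in $L^2(0,1;H^1)$ as $\lambda\to\infty$. For $\delta>0$ choose a smooth convex $\Theta$ with $\Theta=0$ on $(-\infty,-2\delta]$ and $\Theta'=1$ on $[-\delta,\infty)$. Put
\[
 F(q,v)=\Theta(q-v)-\Theta(-v).
\]
This function satisfies
\begin{equation}\label{F-prop}
 F_q\ge0,\qquad F_v\le0,\qquad 0\le F(q,v)\le\min\{q,(q-v)_++2\delta\}.
\end{equation}
Test \eqref{weighted} with $0\le\zeta\in C_c^\infty(\R^d\times(0,1))$ and use \eqref{sign}. This gives
\[
 \iint\nabla\bigl(\zeta F(W_j,v)\bigr)\cdot\nabla W_j
 \le\iint\bigl[H\partial_\tau\zeta+\zeta H_v\partial_\tau v+B\zeta F\bigr](p_j,v)+O(\eps_j).
\]
We expand the gradient and let $j\to\infty$:
\begin{equation}\label{landes}
\begin{aligned}
 &\limsup_{j}\iint\zeta\,\Theta'(W_j-v)|\nabla(W_j-v)|^2\\
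 &\quad\le-\iint\zeta\,\Theta'(\bar p-v)\nabla(\bar p-v)\cdot\nabla v-\iint\zeta\,\Theta'(-v)\nabla v\cdot\nabla\bar p\\
 &\qquad+\iint F(\bar p,v)(B\zeta-\nabla\zeta\cdot\nabla\bar p)
 +\iint H(\bar p,v)\partial_\tau\zeta+\iint\zeta H_v(\bar p,v)\partial_\tau v.
\end{aligned}
\end{equation}

\emph{Step 3: the limit $\lambda\to\infty$.} Let $\omega(\delta)=\int_0^P\min\{1,2\delta/s\}\dd s$, which tends to zero with $\delta$. As $\lambda\to\infty$, the first term on the right of \eqref{landes} tends to zero and the second has a nonpositive limit. By \eqref{F-prop}, the limits of the third and fourth are at most $C_\zeta\delta$ and $C_\zeta\omega(\delta)$.

In the fifth term, $H_v$ is nonincreasing in its first argument and $\partial_\tau v$ has the sign of $\bar p-v$. Therefore
\[
 H_v(\bar p,v)\partial_\tau v\le H_v(v,v)\partial_\tau v=\partial_\tau\Bigl[H(v,v)-\int_0^vF(s,s)\frac{ds}s\Bigr].
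\]
The bracket is at most $\omega(\delta)$ in absolute value, so the fifth term is at most $C_\zeta\omega(\delta)$.

Since $\Theta'=1$ on $[-\delta,\infty)$, the Cauchy--Schwarz and Chebyshev inequalities give
\[
 \iint\zeta|\nabla(W_j-v)|\le C_\zeta\Bigl(\iint\zeta\,\Theta'(W_j-v)|\nabla(W_j-v)|^2\Bigr)^{1/2}
 +\frac{C_\zeta}\delta\|W_j-v\|_{L^2(\supp\zeta)}.
\]
Let $j\to\infty$, then $\lambda\to\infty$, then $\delta\to0$. We obtain $\nabla W_j\to\nabla\bar p$ in $L^1_\loc$. The $L^2$ bound extends this convergence to $L^1(B_L\times(0,1))$.
\end{proof}

\subsection{The limiting flow}
We return to the original time variable and pass to a subsequence along which $W_j\rightharpoonup p$ in $L^2(0,T;H^1)$. Then also $p_j\rightharpoonup p$ in $L^2(Q_T)$.

\begin{lemma}[Limits of transported densities]\label{lem:limits}
Suppose that $\partial_tm_j=\diver(m_j\nabla W_j)+S_j$ and $|m_j|+|S_j|\le C\rho_j$. Along a subsequence, $S_j\rightharpoonup S$ in $L^1(Q_T)$,
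\[
 m_j(t_j)\rightharpoonup m(t)\quad\text{in }L^1(\R^d)\quad\text{whenever }t_j\to t\text{ in }[0,T],
\]
and $\partial_tm=\diver(m\nabla p)+S$. The limits $\rho$ and $R$ of $\rho_j$ and $R_j$ form, with $p$, a Hele--Shaw flow, in which $m$ is a transported density.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^d)$, the functions $t\mapsto\int m_j\varphi$ are uniformly $\frac12$-H\"older continuous. The convergences follow from the Arzel\`a--Ascoli theorem, \eqref{sup} and \eqref{tight}. Lemma \ref{lem:product} and Proposition \ref{prop:velocity} identify the flux. Lemma \ref{lem:product} also gives $\rho_jp_j\rightharpoonup\rho p$, so $p(1-\rho)=0$ by Proposition \ref{prop:bounds}, and hence $\rho\nabla p=\nabla p$. The inequalities in \eqref{HS} and \eqref{transported} pass to weak limits.
\end{proof}

From now on $(\rho,p,R)$ denotes this limit, except in the next lemma and in Section \ref{sec:nomix}, which concern arbitrary Hele--Shaw flows. The next argument is taken from \cite[Section 3]{LL}.

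\begin{lemma}[Complementarity]\label{lem:compl}
In a Hele--Shaw flow,
\[
 \iint_{Q_T}\nabla p\cdot\nabla\phi=\iint_{Q_T}R\phi
\]
for every nonnegative $\phi\in L^2(0,T;H^1)$ with $\phi(1-\rho)=0$.
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\phi$ vanishes near $t=0$ and $t=T$. For small $s$ of either sign,
\[
 \iint\phi(t)\bigl[\rho(t+s)-\rho(t)\bigr]=\iint\phi(t)\bigl[\rho(t+s)-1\bigr]\le0.
\]
Divide by $s$ and let $s\to0$ from both sides. Since $\partial_t\rho\in L^2(0,T;H^{-1})$, we get $\int_0^T\langle\partial_t\rho,\phi\rangle\dd t=0$.
\end{proof}

\section{Absence of mixing in Hele--Shaw flows}\label{sec:nomix}
\subsection{Jumps of the density}
\begin{lemma}[The saturation measure]\label{lem:jumps}
In a Hele--Shaw flow, $\rho$ has a representative with the following properties for almost every $x$. The function $\rho(x,\cdot)$ is right-continuous and of bounded variation, the set $O_x=\{t\in(0,T):\rho(x,t)<1\}$ is open, and
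\begin{equation}\label{jumps}
 \partial_t\rho(x,\cdot)=R(x,\cdot)\one_{O_x}\,dt+\mu_x.
\end{equation}
Here $\mu_x\ge0$ is purely atomic, has mass at most $1+BT$, and satisfies $\mu_x(O_x)=0$. The measure $\mu=\mu_x(dt)\,dx$ satisfies
\begin{equation}\label{Delta-p}
 \Delta p=\mu-R\one_{\{\rho=1\}}.
\end{equation}
It can also be written as $\mu^t(dx)\,dt$ with $\mu^t(\R^d)\le C$. In particular, $\rho$ is Lipschitz from $[0,T]$ to $L^1(\R^d)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:compl} to $\phi=\varphi\min\{p/\delta,1\}$, where $0\le\varphi\in C_c^\infty(Q_T)$. Dropping a nonnegative term, we get
\[
 \iint\min\{p/\delta,1\}\nabla p\cdot\nabla\varphi\le B\iint\varphi.
\]
Letting $\delta\to0$ gives $\Delta p\ge-B$, and so $\partial_t\rho\ge-2B$. We choose the representative for which $\rho(x,t)+2Bt$ is nondecreasing and right-continuous in $t$. At each time it agrees almost everywhere with the weakly continuous one. It is upper semicontinuous in $t$, so $O_x$ is open.

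For rational $s<t$, the function $w=\int_s^tp$ belongs to $H^1$ and satisfies
\[
 \Delta w=\rho(t)-\rho(s)-\int_s^tR\in L^2.
\]
Thus $w\in H^2$, and $\Delta w=0$ almost everywhere on $\{w=0\}$. For almost every $x$, the inclusion $[s,t]\subset O_x$ implies $w(x)=0$. Hence $\partial_t\rho(x,\cdot)=R(x,\cdot)\,dt$ on $O_x$.

The complement of $O_x$ is a level set of $\rho(x,\cdot)$. The nonatomic part of the derivative of a $BV$ function of one variable vanishes on each level set \cite[Proposition 3.92]{AFP}. All jumps are upward, so \eqref{jumps} follows, together with the mass bound and \eqref{Delta-p}.

For almost every $t$, the distribution $\mu^t=\Delta p(t)+R\one_{\{\rho=1\}}(t)$ is nonnegative. Since $p(t)\le\|p\|_\infty\rho(t)$ is integrable, the mass of $\mu^t$ is $\int R\one_{\{\rho=1\}}\dd x\le C$. The Lipschitz bound now follows from \eqref{jumps}.
\end{proof}

\subsection{The defect in the chain rule}
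We write $O(\mu)$ for a measure whose total variation is at most a constant times $\mu$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}[Product rule]\label{lem:commutator}
If $m$ and $m'$ are transported densities with sources $S$ and $S'$, then
\[
 \partial_t(mm')-\diver(mm'\nabla p)=mS'+m'S-mm'R\one_{\{\rho=1\}}+O(\mu).
\]
\end{lemma}

\begin{lemma}[Size of the defect]\label{lem:defect}
In the setting of Theorem \ref{thm:nomix},
\begin{equation}\label{sigma}
 \sigma:=\partial_t(\rho\theta^2)-\diver(\rho\theta^2\nabla p)-2\theta S+\theta^2R=O(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\rho(1-\rho)$ and $Y=(1-\rho)m=\theta V$, so that $\rho\theta^2=m^2+\theta^2V$ and $V\nabla p=0$. Subtracting the product rule for $\rho m$ from \eqref{transported} gives
\[
 \partial_tY=(1-\rho)S-mR\one_{\{\rho<1\}}+O(\mu).
\]
The case $m=\rho$ reads $\partial_tV=(1-2\rho)R\one_{\{\rho<1\}}+O(\mu)$.

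Mollify $Y$ and $V$ in time and differentiate $Y^2/(V+\delta)$. On the convex cone $|Y|\le\|\theta\|_\infty V$, the gradient of this function is bounded independently of $\delta$. The error terms are therefore bounded by a fixed multiple of the mollification of $\mu$. Removing the mollification and then letting $\delta\to0$, we obtain
\[
 \partial_t(\theta^2V)=\bigl[2\theta(1-\rho)S-\theta^2R\bigr]\one_{\{0<\rho<1\}}+O(\mu).
\]
Lemma \ref{lem:commutator} also gives
\[
 \partial_tm^2-\diver(m^2\nabla p)=2\theta\rho S-\theta^2R\one_{\{\rho=1\}}+O(\mu).
\]
We add the two identities and recall that $S=R=0$ on $\{\rho=0\}$.
\end{proof}

\subsection{Convex fronts}
We use two theorems of Caffarelli \cite{Caf77,Caf98}; see also \cite{PSU}. Let $w\ge0$ solve $\Delta w=\one_{\{w>0\}}$ in all of $\R^d$, with $\{w=0\}$ nonempty. Then $w$ is convex. Moreover, $\partial\{w=0\}$ is a $C^1$ hypersurface near each of its points at which $\{w=0\}$ has positive density. Consequently, if $\{w=0\}$ has positive measure, it is a convex set with exactly one outer unit normal at every boundary point.

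\begin{lemma}[Convex fronts do not absorb]\label{lem:front}
Let $0<f\le1$ and $\alpha,\tau_*>0$. Let $\bar p\in L^\infty(0,\tau_*;L^\infty_\loc\cap H^1_\loc)$ be nonnegative, and set $w(\tau)=\int_0^\tau\bar p$. Suppose that, for every $\tau\in(0,\tau_*)$,
\[
 \Delta w(\tau)=f\one_{\{w(\tau)>0\}}\ \text{ in }\R^d,\qquad w(\tau)\not\equiv0,\qquad|\{w(\tau)=0\}|>0.
\]
Then there is no bounded function $U\ge0$ such that
\begin{equation}\label{absorb}
 \iint U(\partial_\tau\varphi-\nabla\bar p\cdot\nabla\varphi)\ge\alpha\iint\bar p\,\Delta\varphi
 \qquad\text{for all }0\le\varphi\in C_c^\infty(\R^d\times[0,\tau_*)).
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is locally Lipschitz in $(y,\tau)$, and the convex sets $K_\tau=\{w(\tau)=0\}$ decrease with $\tau$. Thus
\[
 \bar\mu:=\Delta\bar p=f\,\partial_\tau\one_{\{w>0\}}
\]
is a nonnegative measure on $\R^d\times(0,\tau_*)$, carried by $\{w=0\}$. It is not zero, since otherwise $\Delta w=0$ and hence $w\equiv0$. For almost every $\tau$, the function $\bar p(\tau)$ is harmonic outside $K_\tau$.

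Suppose that $U$ exists. In $\operatorname{int}K_\tau\times(0,\tau)$ we have $\bar p=0$, so \eqref{absorb} forces $U=0$ there. Taking the union over rational $\tau$, we see that $U=0$ almost everywhere on $\{w=0\}$. We will deduce that $\bar\mu=0$.

\emph{Step 1: a gradient bound.} Let $y\notin K_\tau$, let $y'$ be its nearest point in $K_\tau$, and set
\[
 \varrho=|y-y'|,\qquad e=\frac{y-y'}\varrho,\qquad e'=\frac{\nabla w(y,\tau)}{|\nabla w(y,\tau)|}.
\]
Convexity gives $\nabla w(y,\tau)\ne0$. It also gives $0\le D^2w\le\mathrm{Id}$, so that $|\nabla w(y,\tau)|\le\varrho$.

The function $\bar p(\tau)$ is nonnegative and harmonic in the half-space $\{z:(z-y')\cdot e>0\}$. By the Poisson representation \cite[Chapter 7]{ABR}, there it has the form
\[
 \bar p(z,\tau)=\bigl((z-y')\cdot e\bigr)\Bigl(c+\int|z-\xi|^{-d}\dd\lambda(\xi)\Bigr),
\]
where $c\ge0$ and $\lambda$ is a nonnegative measure on the bounding hyperplane. Differentiating at $z=y$ gives $\varrho\,e\cdot\nabla\bar p\le\bar p$ and $\varrho|\nabla\bar p|\le(d+1)\bar p$. Consequently,
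\begin{equation}\label{gradient}
 \nabla\bar p\cdot\nabla w-\bar p\le(d+1)|e-e'|\,\bar p\qquad\text{a.e. on }\{w>0\}.
\end{equation}

\emph{Step 2: the two directions agree at the front.} Fix $0\le\varphi\in C_c^\infty(\R^d\times(0,\tau_*))$. Let $\omega(\delta)$ be the supremum of $|e-e'|$ over $\supp\varphi\cap\{0<w<\delta\}$, or zero if this set is empty. We claim that $\omega(\delta)\to0$ as $\delta\to0$.

Consider points $(y_i,\tau_i)\to(y_0,\tau_0)$ in $\supp\varphi$ with $0<w(y_i,\tau_i)\to0$, such that the corresponding vectors $e_i$ and $e_i'$ converge. By convexity,
\[
 e_i\cdot(z-y_i)\le0,\qquad e_i'\cdot(z-y_i)\le0\qquad(z\in K_{\tau_i}).
\]
The function $f\one_{K_\tau}=f-\Delta w(\tau)$ is weakly continuous and monotone in $\tau$, so $\one_{K_{\tau_i}}\to\one_{K_{\tau_0}}$ in $L^1_\loc$. Hence almost every point of $K_{\tau_0}$ lies in infinitely many $K_{\tau_i}$. Such points are dense in $K_{\tau_0}$, so both limit vectors are outer normals to $K_{\tau_0}$ at $y_0$. They therefore coincide, which proves the claim.

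\emph{Step 3: testing near the front.} Let $\chi=(1-w/\delta)_+$. By mollification, the Lipschitz function $\varphi\chi$ can be used in \eqref{absorb}, with the right side written as an integral against $\bar\mu$. Since $\chi=1$ on the support of $\bar\mu$,
\[
 \alpha\int\varphi\dd\bar\mu\le\iint U\chi\,(\partial_\tau\varphi-\nabla\bar p\cdot\nabla\varphi)
 +\frac1\delta\iint_{\{0<w<\delta\}}\varphi\,U\,(\nabla\bar p\cdot\nabla w-\bar p).
\]
The first term on the right tends to zero with $\delta$, because $U=0$ on $\{w=0\}$. By \eqref{gradient}, the second is at most
\[
 \frac{C\omega(\delta)}\delta\iint_{\{0<w<\delta\}}\varphi\,\bar p
 =-C\omega(\delta)\iint\varphi\,\partial_\tau\chi\le C\omega(\delta)\|\partial_\tau\varphi\|_1,
\]
which also tends to zero. Hence $\bar\mu=0$, a contradiction.
\end{proof}

\subsection{The sign of the defect}
\begin{proof}[Proof of Theorem \ref{thm:nomix}]
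We first show that the measure $\sigma$ in \eqref{sigma} is nonnegative.

\emph{Step 1: choice of a jump.} By Lemma \ref{lem:defect}, $\sigma=\vartheta\mu$ with $\vartheta$ bounded and Borel. Suppose that $\mu(\{\vartheta<-\alpha\})>0$ for some $\alpha>0$. Set
\[
 \beta_x=(\vartheta(x,\cdot)+\alpha)_+\,\mu_x,\qquad\beta=\beta_x(dt)\,dx,
\]
so that $\sigma\le-\alpha\mu+\beta$.

Fix a countable dense set $\mathcal N\subset(0,T)$ of Lebesgue points of the maps $t\mapsto\rho\theta^l(t)\in L^1(\R^d)$, $l=0,1,2$. Almost every $x$ is a Lebesgue point of all the bounded functions
\[
 \rho(\cdot,s),\qquad\theta(\cdot,s),\qquad x\mapsto\beta_x((s,t))\qquad(s,t\in\mathcal N).
\]
The measures $\mu_x$ are purely atomic. We can therefore find such a point $x_0$, at which Lemma \ref{lem:jumps} holds, and an atom $t_0$ of $\mu_{x_0}$ with $\vartheta(x_0,t_0)<-\alpha$. Then
\[
 \rho_*:=\rho(x_0,t_0-)<1=\rho(x_0,t_0+),\qquad\beta_{x_0}(\{t_0\})=0.
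\]
Choose $s_i\uparrow t_0$ and $t_i\downarrow t_0$ in $\mathcal N\setminus\{t_0\}$, and set $U_i=\rho\,(\theta-\theta(x_0,s_i))^2$. Expanding the square and using \eqref{Delta-p} and \eqref{sigma}, we find
\begin{equation}\label{U-ineq}
 \partial_tU_i-\diver(U_i\nabla p)+\alpha\Delta p\le\beta+C.
\end{equation}

\emph{Step 2: rescaling space.} The substitution $x=x_0+r_iy$, $p_i=r_i^{-2}p$ preserves \eqref{HS}, \eqref{U-ineq} and the bound $\Delta p\ge-B$. Denote the rescaled quantities by $\rho_i,p_i,U_i,\beta_i$. Let $\gamma(y)=\exp(-\sqrt{1+|y|^2})$, so that $|\Delta\gamma|\le C\gamma$. By the choice of $x_0$, we can take $r_i$ so small that
\begin{equation}\label{small}
 \int\bigl(|\rho_i(s_i)-\rho_*|+|\rho_i(t_i)-1|+U_i(s_i)\bigr)\gamma\dd y
 +\int_{\R^d\times(s_i,t_i)}\gamma\dd\beta_i\longrightarrow0.
\end{equation}
Testing the equation for $\rho_i$ with $\gamma$ now shows that $\int_{s_i}^{t_i}\!\int p_i\gamma\ge\tau_*$ for some $\tau_*>0$ and all large $i$.

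\emph{Step 3: rescaling time.} We have no control of the speed of the front, so we measure time by the pressure. Define the bi-Lipschitz change of variable
\[
 \tau=\int_{s_i}^t\Bigl((t_i-s_i)^{-1/2}+\int p_i\gamma\dd y\Bigr)\dd t'\qquad(s_i\le t\le t_i),
\]
and set $\bar p_i=p_i\,dt/d\tau$. The range of $\tau$ contains $[0,\tau_*]$, and $dt/d\tau\le(t_i-s_i)^{1/2}\to0$. On $\R^d\times(0,\tau_*)$, with $\beta_i$ pushed forward and with errors $o(1)$ that are uniform,
\begin{gather}
 \partial_\tau\rho_i=\Delta\bar p_i+o(1),\qquad\Delta\bar p_i\ge-o(1),\qquad\bar p_i(1-\rho_i)=0,\qquad\int\bar p_i\gamma\dd y\le1,\notag\\
 \partial_\tau U_i-\diver(U_i\nabla\bar p_i)+\alpha\Delta\bar p_i\le\beta_i+o(1).\label{U-scaled}
\end{gather}
The primitives $w_i(\tau)=\int_0^\tau\bar p_i$ satisfy
\begin{equation}\label{w-i}
 \Delta w_i(\tau)=\rho_i(\tau)-\rho_i(0)+o(1),\qquad\int w_i(\tau)\gamma\dd y=\tau+o(1).
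\end{equation}

\emph{Step 4: the limit.} Consider the nonnegative functions $q$ with $\Delta q\ge-1$ and $\int q\gamma\le1$. By the mean value and Caccioppoli inequalities, they form a bounded set in $L^\infty_\loc\cap H^1_\loc$. Their Laplacians are locally bounded measures, so this set is relatively compact in $W^{1,1}_\loc$. Thus $\bar p_i$ and $\nabla\bar p_i$ are compact in space.

Pass to weak limits $\bar p,\bar\rho,U$ of $\bar p_i,\rho_i,U_i$. The difference of the two sides of \eqref{U-scaled} is a nonnegative distribution that is bounded in $i$, hence a locally bounded measure. Lemma \ref{lem:product} therefore applies to both $\rho_i\bar p_i$ and $U_i\nabla\bar p_i$. It gives $\bar p(1-\bar\rho)=0$ and, together with \eqref{small}, the inequality \eqref{absorb}.

The functions $w_i$ converge locally uniformly to $w=\int_0^\tau\bar p$, and $\Delta w(\tau)=\bar\rho(\tau)-\rho_*$. Since $\partial_\tau\bar\rho=\Delta\bar p\ge0$,
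\[
 0\le w(\tau)\bigl(1-\bar\rho(\tau)\bigr)\le\int_0^\tau\bar p\,(1-\bar\rho)=0.
\]
Also $\Delta w(\tau)=0$ almost everywhere on $\{w(\tau)=0\}$. Hence
\[
 \Delta w(\tau)=f\one_{\{w(\tau)>0\}},\qquad f=1-\rho_*\in(0,1].
\]
By \eqref{w-i} and Harnack's inequality, $w_i\le C(1+|y|^2)$. Thus $\int w(\tau)\gamma=\tau$, and $w(\tau)\not\equiv0$. Finally,
\[
 f\int_{\{w(\tau)>0\}}\gamma=\int w(\tau)\Delta\gamma\le C\tau.
\]
After decreasing $\tau_*$, the sets $\{w(\tau)=0\}$ therefore have positive measure. This contradicts Lemma \ref{lem:front}, so $\sigma\ge0$.

\emph{Step 5: prescribed times.} We use an extension device from \cite{BC}. Given $s<t$, restrict all functions to $[s,t]$. Extend $\rho$ and $m$ by their values at $s$ and $t$, and extend $p$, $R$ and $S$ by zero. This gives a Hele--Shaw flow with a transported density on $(s-1,t+1)$. Test its inequality $\sigma\ge0$ with $\chi\,\zeta(x/L)$, where $\chi$ is a time cutoff equal to $1$ on $[s,t]$ and $\zeta$ is a spatial cutoff equal to $1$ near the origin. Letting $L\to\infty$ gives \eqref{nomix}.
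\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seg}]
Fix $i$ and let $\theta=m^i/\rho\in[0,1]$. There are bounded $g$ and $g'$ with $S^i=\rho\theta g$ and $R=\rho\theta g+\rho(1-\theta)g'$. Subtracting \eqref{nomix} from the mass balance for $m^i$ gives
\[
 \int\rho\theta(1-\theta)(t)\le\int_0^t\!\!\int\rho\theta(1-\theta)\bigl[(1-\theta)g+\theta g'\bigr].
\]
By Gronwall's inequality, $m^i(\rho-m^i)=0$ at every time.
\end{proof}

\section{Strong convergence of the densities}\label{sec:densities}
We return to the sequence of solutions of \eqref{model} and to the limit $(\rho,p,R)$ of Lemma \ref{lem:limits}.

\subsection{The phenotype fractions}
\begin{proposition}[Transported quantities]\label{prop:scalar}
Let $\theta^\ini\in L^\infty(\R^d)$ and $\Phi\in C([0,P])$. Define $\theta_j$ by $D_j\theta_j=\Phi(p_j)$ and $\theta_j(0)=\theta^\ini$. Along a subsequence, there is a bounded function $\theta$ such that
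\[
 \int_{\R^d}\rho_j(t_j)\,|\theta_j(t_j)-\theta(t)|^2\dd x\longrightarrow0\qquad\text{whenever }t_j\to t.
\]
\end{proposition}

\begin{proof}
The functions $\theta_j$ are uniformly bounded. For $l=1,2$, the products $m_{l,j}=\rho_j\theta_j^l$ satisfy the hypotheses of Lemma \ref{lem:limits}, with sources
\[
 S_{l,j}=\rho_j\theta_j^lA_j+l\rho_j\theta_j^{l-1}\Phi(p_j).
\]
Let $m_l$ and $S_l$ be the limits, and write $m_1=\rho\theta$. Whenever $t_j\to t$,
\[
 \lim_j\int\rho_j(t_j)|\theta_j(t_j)-\theta(t)|^2=\int(m_2-\rho\theta^2)(t)=:\mathcal V(t).
\]
Clearly $\mathcal V(0)=0$. The mass balance for $m_2$ and Theorem \ref{thm:nomix} for $m_1$ give
\begin{align*}
 \mathcal V(t)&\le\int_0^t\!\!\int(S_2-2\theta S_1+\theta^2R)\\
 &=\lim_j\int_0^t\!\!\int\bigl[\rho_j(\theta_j-\theta)^2A_j+2(m_{1,j}-\theta\rho_j)\Phi(p_j)\bigr].
\end{align*}
Let $\overline\Phi$ be a weak-star limit of $\Phi(p_j)$. By Lemma \ref{lem:product} and \eqref{tight}, $m_{1,j}\Phi(p_j)\rightharpoonup m_1\overline\Phi$ and $\rho_j\Phi(p_j)\rightharpoonup\rho\overline\Phi$ in $L^1(Q_T)$. The second term in the bracket therefore contributes nothing. Hence $\mathcal V(t)\le B\int_0^t\mathcal V$, and $\mathcal V\equiv0$.
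\end{proof}

\begin{lemma}[Approximation of the fractions]\label{lem:fractions}
Along a subsequence, there are numbers $\omega_M\to0$ and functions $c^M(x,t,a)\ge0$ with $\int_Ic^M\dd a=1$ such that, for every $M\in\mathbb N$,
\begin{equation}\label{fractions}
 \limsup_j\|u_j(t_j)-\rho_j(t_j)c^M(t)\|_{L^1(\R^d\times I)}\le\omega_M\qquad\text{whenever }t_j\to t.
\end{equation}
\end{lemma}

\begin{proof}
Consider pairs $(z,g)$ of functions on $I$, where $z$ is a probability density and $|g|\le BT$. On this convex set, the map $\Psi(z,g)=ze^g/\int_Ize^g\dd a$ satisfies
\begin{equation}\label{Psi}
 \|\Psi(z,g)-\Psi(z',g')\|_{L^1(I)}\le C\bigl(\|z-z'\|_{L^1(I)}+\|g-g'\|_{L^\infty(I)}\bigr).
\end{equation}
With the convention $0/0=1$, define $z_j$ and $g_j$ by
\[
 D_jz_j=0,\qquad z_j(0)=u_j^\ini/\rho_j^\ini,\qquad D_jg_j=G_j(p_j,a),\qquad g_j(0)=0.
\]
Integrating \eqref{char} along characteristics shows that $u_j=\rho_j\Psi(z_j,g_j)$.

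Divide $I$ into $M$ equal intervals. On the $i$th interval, let $n^{\ini,M}$ be the average of $n^\ini$ in $a$, and let $G^M(q,a)=G(q,i/M)$. Define $z_j^M$ and $g_j^M$ as above, with initial value $n^{\ini,M}/\rho(0)$ and source $G^M(p_j,a)$. If $D_j\phi=0$ and $\phi\ge0$, then $\int\rho_j\phi$ grows at most by the factor $e^{BT}$. So \eqref{Psi} gives
\[
 \limsup_j\sup_t\|u_j-\rho_j\Psi(z_j^M,g_j^M)\|_{L^1(\R^d\times I)}
 \le C\Bigl(\|n^\ini-n^{\ini,M}\|_1+\sup_{[0,P]\times I}|G-G^M|\Bigr)=:\omega_M.
\]
The pair $(z_j^M,g_j^M)$ consists of $2M$ bounded scalar functions to which Proposition \ref{prop:scalar} applies. Their limit $(z^M,g^M)$ lies in the domain of $\Psi$ almost everywhere on $\{\rho(t)>0\}$. We may redefine it as $(1,0)$ on $\{\rho(t)=0\}$, where the mass of $\rho_j(t_j)$ tends to zero. Now set $c^M=\Psi(z^M,g^M)$, use \eqref{Psi} again, and take a diagonal subsequence in $M$.
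\end{proof}

\subsection{The total density}
\begin{proposition}[Strong convergence of $\rho_j$]\label{prop:rho}
Along a subsequence, $\rho_j(t_j)\to\rho(t)$ in $L^1(\R^d)$ whenever $t_j\to t$.
\end{proposition}

\begin{proof}
Let $\Sigma$ and $\Gamma$ be weak-star limits of $(\rho_j-\rho)^2$ and $(\rho_j-\rho)R_j$. Then $\rho_j^2\rightharpoonup\rho^2+\Sigma$, and \eqref{sup} gives
\begin{equation}\label{Sigma}
 0\le\Sigma\le\rho(1-\rho).
\end{equation}

\emph{Step 1: the reaction.} On $\{\rho<1\}$ we have $p=0$, so the nonnegative functions $p_j$ tend to zero in $L^1$ on this set. Let $A^M=\int_Ic^MG(0,a)\dd a$, so that $|A^M|\le B$. By \eqref{fractions},
\[
 \limsup_j\iint_{\{\rho<1\}}|R_j-\rho_jA^M|\le BT\omega_M.
\]
Since $(\rho_j-\rho)\rho_jA^M\rightharpoonup\Sigma A^M$, it follows that $\iint_{\{\rho<1\}}|\Gamma-\Sigma A^M|\le C\omega_M$. Letting $M\to\infty$ gives $|\Gamma|\le B\Sigma$ almost everywhere on $\{\rho<1\}$.

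\emph{Step 2: an inequality for the variance.} The convex functions $Z_j(q)=\int_0^qP_j^{-1}(s)^2\dd s$ converge to $q$ uniformly on $[0,P]$. By \eqref{sign} and convexity,
\[
 \rho_j^2\Delta W_j=Z_j'(p_j)\Delta W_j\le Z_j'(W_j)\Delta W_j\le\Delta Z_j(W_j).
\]
Hence \eqref{char} gives
\[
 \partial_t\rho_j^2\le\diver(\rho_j^2\nabla W_j)+\Delta Z_j(W_j)+2\rho_jR_j.
\]
The difference of the two sides is a nonnegative measure that is locally bounded uniformly in $j$. Lemma \ref{lem:product}, Proposition \ref{prop:velocity} and \eqref{Sigma} therefore give $\rho_j^2\nabla W_j\rightharpoonup(\rho^2+\Sigma)\nabla p=\nabla p$. In the limit,
\[
 \partial_t(\rho^2+\Sigma)\le2\Delta p+2\rho R+2\Gamma.
\]
After substituting \eqref{Delta-p}, no spatial derivative remains, so the inequality holds on $(0,T)$ for almost every fixed $x$. Restricting it to $O_x$ and using \eqref{jumps} and Step 1, we obtain
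\begin{equation}\label{Sigma-ode}
 \partial_t\Sigma(x,\cdot)\le2B\,\Sigma(x,\cdot)\qquad\text{in }O_x.
\end{equation}

\emph{Step 3: the variance vanishes.} By \eqref{Sigma}, $\Sigma(x,\cdot)=0$ outside $O_x$. Let $(s,s')$ be a component of $O_x$. By \eqref{Sigma-ode}, the essential limit $\Sigma(x,s+)$ exists. If $s>0$, then $\rho(x,s+)=1$, and this limit is zero by \eqref{Sigma}. For $s=0$ we use \eqref{L2}, which gives, for almost every $t$,
\[
 \int\Sigma(t)\dd x\le e^{2Bt}\|\rho(0)\|_2^2-\|\rho(t)\|_2^2.
\]
The right side tends to zero with $t$. By Fatou's lemma, $\Sigma(x,0+)=0$ for almost every $x$ for which such a component exists. Now \eqref{Sigma-ode} gives $\Sigma=0$, and so $\rho_j\to\rho$ in $L^2(Q_T)$ by \eqref{tight}.

\emph{Step 4: all times.} Along a subsequence, $\rho_j(s)\to\rho(s)$ in $L^2$ for almost every $s$, and also for $s=0$. Let $t_j\to t$. For such an $s$ with $s<t$ or $s=0$, \eqref{L2} gives
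\[
 \limsup_j\|\rho_j(t_j)\|_2^2\le e^{2B(t-s)}\|\rho(s)\|_2^2.
\]
Let $s\to t$ and use the continuity of $\rho$ from Lemma \ref{lem:jumps}. Together with weak convergence, this yields $\rho_j(t_j)\to\rho(t)$ in $L^2$, and hence in $L^1$ by \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(i)}]
By \eqref{fractions} and Proposition \ref{prop:rho},
\[
 \limsup_j\|u_j(t_j)-\rho(t)c^M(t)\|_{L^1(\R^d\times I)}\le\omega_M\qquad\text{whenever }t_j\to t.
\]
Thus $\rho(t)c^M(t)$ is a Cauchy sequence in $M$, and its limit $n(t)$ satisfies $u_j(t_j)\to n(t)$ whenever $t_j\to t$. On the compact interval $[0,T]$, this means that $n$ is continuous and that the convergence is uniform. This proves \eqref{conv-u}, and \eqref{conv-rho} follows from \eqref{sup}.

Pass to a subsequence along which $p_j$ generates a Young measure $\pi$. Since $G_j\to G$ uniformly on $[0,P]\times I$, we have $G_j(p_j,a)\overset{*}{\rightharpoonup}\overline G$. Hence $u_jG_j(p_j,a)\rightharpoonup n\overline G$ in $L^1$, and $R=\int_In\overline G\dd a$. For a test function $\varphi(x,t,a)$, the fields $\int_Iu_j\nabla\varphi\dd a$ are bounded and converge in $L^1(Q_T)$, hence in $L^2(Q_T)$. So the flux passes to the limit, and the first equation of \eqref{limit-system} holds. The second and fourth lines are contained in \eqref{HS}. The third follows from Lemma \ref{lem:compl} with $\phi=\varphi p$, where $0\le\varphi\in C_c^\infty(Q_T)$.
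\end{proof}

\begin{remark}\label{rem:L2}
The initial data of \cite{LL} satisfy $(u_j^\ini)^2\le C\rho_j^\ini\one_K$ for a fixed compact set $K\subset\R^d$; see \cite[Section 2]{LL}. Since $z_j(x,0,\cdot)$ is a probability density, for $L>0$ we get
\[
 \iint\rho_jz_j^2\one_{\{z_j>L\}}(t)\dd x\dd a\le C\bigl|\{(x,a)\in K\times I:z_j(x,0,a)>L\}\bigr|\le\frac CL.
\]
Also $u_j\le e^{2BT}\rho_jz_j$. So $u_j^2(t)$ is uniformly integrable, uniformly in $j$ and $t$, and \eqref{conv-u} holds in $C([0,T];L^2(\R^d\times I))$ for these data.
\end{remark}

\section{Pressure convergence and completion of the proof}\label{sec:pressure}
\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(ii)}]
Set
\[
 h(q)=1+\kappa q,\qquad\Lambda(q)=\int_0^q\frac{ds}{h(s)},\qquad
 F(q,v)=\frac{q\,h(v)^2}{h(q)}=v\,h(v)+h(v)\frac{q-v}{h(q)}.
\]
Let $v\in C_c^\infty(Q_T)$ with $0\le v\le P$. Integrate \eqref{weighted} over $Q_T$. Since $|F(p_j,v)(A_j-R_j)|\le Cp_j|1-\rho_j|$, Proposition \ref{prop:bounds} gives
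\[
 -\iint F(p_j,v)\Delta W_j=\iint F(p_j,v)R_j+o(1).
\]
Direct computation shows that
\begin{align*}
 \bigl[F(W_j,v)-F(p_j,v)\bigr]\Delta W_j&=\frac{h(v)^2}{h(W_j)h(p_j)}\,\nu_j|\Delta W_j|^2,\\
 \nabla F(W_j,v)\cdot\nabla W_j&=h(v)^2|\nabla\Lambda(W_j)-\nabla\Lambda(v)|^2-|\nabla v|^2+2h(v)\nabla v\cdot\nabla W_j.
\end{align*}
We integrate by parts and use $h\ge1$. The strong convergence \eqref{conv-u} identifies the limit of the reaction term, and we obtain
\begin{equation}\label{picone}
\begin{aligned}
 &\limsup_j\iint\Bigl(|\nabla\Lambda(W_j)-\nabla\Lambda(v)|^2+\frac{\nu_j|\Delta W_j|^2}{h(P)^2}\Bigr)\\
 &\qquad\le\iint\bigl(|\nabla v|^2-2h(v)\nabla v\cdot\nabla p\bigr)+\int_{Q_T\times I}n\int F(q,v)G(q,a)\dd\pi_{x,t}(q).
\end{aligned}
\end{equation}

Now let $v\to p$ in $L^2(0,T;H^1)$ and almost everywhere. Since $\nabla(p\,h(p))=(2h(p)-1)\nabla p$, the right side of \eqref{picone} tends to
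\[
 \iint\bigl[R\,p\,h(p)-\nabla p\cdot\nabla(p\,h(p))\bigr]
 +\int_{Q_T\times I}n\,h(p)\int(q-p)\frac{G(q,a)}{h(q)}\dd\pi_{x,t}(q).
\]
The first integral is zero by Lemma \ref{lem:compl}. Because $\pi_{x,t}$ has mean $p$, the innermost integral equals
\[
 \int(q-p)\Bigl[\frac{G(q,a)}{h(q)}-\frac{G(p,a)}{h(p)}\Bigr]\dd\pi_{x,t}(q),
\]
which is nonpositive by \eqref{mono}. As $\nabla\Lambda(v)\to\nabla\Lambda(p)$ in $L^2$, we conclude that
\[
 \nabla\Lambda(W_j)\to\nabla\Lambda(p)\quad\text{in }L^2(Q_T),\qquad\nu_j|\Delta W_j|^2\to0\quad\text{in }L^1(Q_T).
\]

By \eqref{tight}, the differences $f_j=\Lambda(W_j)-\Lambda(p)$ are bounded in $L^\infty(0,T;L^1)$. Nash's inequality
\[
 \|f\|_2^{2+4/d}\le C\|f\|_1^{4/d}\|\nabla f\|_2^2
\]
then gives $f_j\to0$ in $L^2(Q_T)$. Hence $W_j\to p$ and $p_j\to p$ in $L^2(Q_T)$, and $\nabla W_j=h(W_j)\nabla\Lambda(W_j)\to\nabla p$ in $L^2(Q_T)$. In particular $\pi_{x,t}=\delta_{p(x,t)}$, so $\overline G=G(p,a)$.
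\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:commutator}}\label{app}
\begin{proof}
By polarization we may take $m'=m$. Constants may depend on $d$ and on the norm of $m$ in $L^\infty(0,T;L^2\cap L^\infty)$.

\emph{Step 1: the kernel.} Let $\eta\in C_c^\infty(B_1)$ be a radial probability density that is constant on $B_{1/2}$, and let $\eta_r=r^{-d}\eta(\cdot/r)$. For $0<\epsilon<1/2$ set
\[
 \ell=\log\frac1\epsilon,\qquad K=\frac1\ell\int_{\epsilon^2}^\epsilon\eta_r\,\frac{dr}r.
\]
This is a radial approximate identity, and
\begin{equation}\label{K}
 |\nabla K(h)|\le\frac C{\ell\,|h|^{d+1}}\,\one_{\{\epsilon^2/2\le|h|\le\epsilon\}}.
\end{equation}
For a vector field $b$ define
\[
 \mathcal C[b](x)=\int\nabla K(h)\cdot\bigl(b(x)-b(x-h)\bigr)\,m(x-h)\dd h.
\]
Equation \eqref{transported} and its convolution with $K$ give
\begin{equation}\label{moll}
 \partial_t(m\,K*m)-\diver\bigl(m\,(K*m)\nabla p\bigr)=S\,K*m+m\,K*S+m\,\mathcal C[-\nabla p].
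\end{equation}

Let $E(x)=x/(|\mathbb S^{d-1}|\,|x|^d)$. For almost every $t$, $p(t)$ belongs to $W^{1,1}$, because it lies in $H^1$ and vanishes outside a set of finite measure. Its Laplacian is a finite measure. Hence $\nabla p=E*\Delta p$, and \eqref{Delta-p} gives
\[
 -\nabla p=b_1-E*\mu^t,\qquad b_1=E*(R\one_{\{\rho=1\}})\in L^\infty(0,T;H^1_\loc).
\]
The commutator lemma of \cite{DL}, averaged over $r$, shows that
\[
 \mathcal C[b_1]\longrightarrow-m\diver b_1=-mR\one_{\{\rho=1\}}\quad\text{in }L^1_\loc\quad\text{as }\epsilon\to0.
\]
In view of \eqref{moll}, it remains to prove that, for $\varphi\in C_c^\infty(Q_T)$,
\begin{equation}\label{goal}
 \limsup_{\epsilon\to0}\Bigl|\iint\varphi\,m\,\mathcal C[E*\mu^t]\Bigr|\le C\int|\varphi|\dd\mu.
\end{equation}

\emph{Step 2: a point source.} Fix $t$, and let $\mathcal A_r=\{r\le|x|<2r\}$. We claim that
\begin{equation}\label{annulus}
 \int_{\mathcal A_r}\bigl|m\,\mathcal C[E]\bigr|\dd x\le\frac C\ell\min\Bigl\{1,\frac r{\epsilon^2},\frac1r\Bigr\}\qquad(r>0).
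\end{equation}
The integral of $|E|$ over any translate of $\mathcal A_r$ is at most $Cr$. So the region $|h|\ge r/2$ contributes at most $Cr\int_{|h|\ge r/2}|\nabla K|$. For $|h|<r/2$ and $x\in\mathcal A_r$,
\[
 E(x)-E(x-h)=DE(x)h+O(|h|^2r^{-d-1}),
\]
and the remainder contributes at most $Cr^{-1}\int_{|h|<r/2}|h|^2|\nabla K|$. By \eqref{K}, both contributions obey the bound in \eqref{annulus}.

The matrix $DE(x)$ has zero trace. Writing $K'$ for the radial derivative, the remaining part of $\mathcal C[E]$ is therefore $DE:(\mathcal H*m)$, where
\[
 \mathcal H(h)=\one_{\{|h|<r/2\}}\,|h|K'(|h|)\Bigl(\frac{h\otimes h}{|h|^2}-\frac{\mathrm{Id}}d\Bigr).
\]
This kernel vanishes if $d=1$ or $r\le\epsilon^2$. For $d\ge2$, the function
\[
 \mathcal J(\xi)=\int_{\mathbb S^{d-1}}\Bigl(\omega\otimes\omega-\frac{\mathrm{Id}}d\Bigr)e^{-i\xi\cdot\omega}\dd\omega
\]
satisfies $|\mathcal J(\xi)|\le C\min\{|\xi|,|\xi|^{-1/2}\}$, by $\mathcal J(0)=0$ and stationary phase. In polar coordinates, \eqref{K} gives
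\[
 |\widehat{\mathcal H}(\xi)|\le\frac C\ell\int_0^\infty|\mathcal J(s\xi)|\,\frac{ds}s\le\frac C\ell.
\]
By Plancherel's theorem, the remaining part contributes at most
\[
 \frac C{\ell\,r^d}\|m\|_{L^2(B_{3r})}^2\one_{\{r>\epsilon^2\}}\le\frac C\ell\min\{1,r^{-d}\}\one_{\{r>\epsilon^2\}}.
\]
This proves \eqref{annulus}.

\emph{Step 3: summation.} The same estimate holds for a source at any point $z$. The sum of the right side of \eqref{annulus} over all dyadic $r$ is bounded independently of $\epsilon$, since only $O(\ell)$ dyadic scales lie between $\epsilon^2$ and $1$. For fixed $\varrho>0$, the sum over $r\ge\varrho$ is at most $C_\varrho/\ell$. Therefore
\[
 \Bigl|\int\varphi\,m\,\mathcal C[E(\cdot-z)]\dd x\Bigr|\le C\sup_{B_{2\varrho}(z)}|\varphi(\cdot,t)|+\frac{C_\varrho}\ell\|\varphi\|_\infty.
\]
Integrate against the finite measure $\mu^t(dz)\,dt$; at fixed $\epsilon$ all the integrals converge absolutely. Letting $\epsilon\to0$ and then $\varrho\to0$ proves \eqref{goal}.
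\end{proof}

\end{document}
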